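\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\tsp}{\ensuremath{\mathsf{TSP}}}
\newcommand{\mst}{\ensuremath{\mathsf{MST}}}
\newcommand{\ptp}{\ensuremath{\mathsf{P2P}}}
\newcommand{\rvrp}{\ensuremath{\mathsf{RVRP}}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diam}{\operatorname{diam}}

\title{Orienteering Lies Between TSP and $k$-TSP:\\ Lossless Reductions for Budgeted and Regret-Bounded Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

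\begin{abstract}
In {\em orienteering}, we seek a path of length at most $B$ that collects the largest possible reward. We place its approximability between those of two classical minimization problems. For every fixed $\e>0$, an $\alpha$-approximation for $k$-\tsp{} yields an $(\alpha+\e)$-approximation for orienteering, and an $\alpha$-approximation for orienteering yields an $(\alpha+\e)$-approximation for metric \tsp. Moreover, the rooted, unrooted, point-to-point, and regret versions of orienteering all have the same approximation threshold.

The reductions also give explicit bounds. Orienteering has a $(\frac32+\e)$-approximation when an optimal path collects all but a small constant fraction of the total reward, and any improvement on these instances carries over to \tsp. Orienteering is NP-hard to approximate within any factor below $\frac{117}{116}$. We obtain ratios $2+\e$ for rooted budgeted trees and $\frac32+\e$ for minimum-regret TSP-path. Our main tool is a recursive decomposition of a constant number of nearly shortest walks. It also solves the undirected $k$ disjoint shortest paths problem in time $n^{O(k^2)}$.
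\end{abstract}

\section{Introduction}
Many vehicle-routing algorithms are built on {\em orienteering}: given a metric, node rewards, and a budget $B$, find a path of length at most $B$ with maximum reward. We may prescribe the start of the path ({\em rooted} orienteering), both ends ({\em point-to-point}, or \ptp, orienteering), or neither ({\em unrooted} orienteering). In {\em regret} orienteering the start $r$ is prescribed, and the budget bounds the {\em regret} of the path, which is its length minus the distance from $r$ to its end.

The best published ratio for orienteering is the $2+\e$ of Chekuri, Korula, and P\'al~\cite{CKP}, while the hardness bound of Blum et al.~\cite{Blum} is only $\frac{1481}{1480}$. Friggstad and Swamy~\cite{FS17} introduced compact LPs for the problem, in the hope of narrowing this gap, and reduced \ptp-orienteering to regret orienteering at a loss of a factor of $2$.

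It has not been clear what makes orienteering difficult. A hard budget appears to be a serious obstacle. If the optimal path has several long, nearly straight stretches, then an algorithm must traverse them almost without error, and must also avoid counting a node twice where two stretches run close together. On the other hand, the freedom to skip a constant fraction of the nodes might make the problem much easier than \tsp. We show that neither is the case: the hard budget costs nothing, and skipping nodes does not get around \tsp.

\paragraph{Our contributions.}
The {\em threshold} of a problem is the infimum of the approximation ratios achievable for it in polynomial time. In $k$-\tsp, we seek a shortest tour through a root that visits at least $k$ nodes. Our main result is that the four versions of orienteering have a common threshold $\alpha_{\mathrm{orient}}$, and
\[
\alpha_{\tsp}\ \leq\ \alpha_{\mathrm{orient}}\ \leq\ \alpha_{k\text{-}\tsp}.
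\]
In particular, the factor $2$ in the reduction of~\cite{FS17} can be replaced by $1+\e$.

In Section~\ref{sec:orient}, we prove the upper bound in a stronger, bicriteria form (Theorem~\ref{thm:orient}). An algorithm for tours that loses a factor $a$ in length and a factor $b$ in reward gives an $(ab+\e)$-approximation for every version of orienteering, with no violation of the budget. We then obtain a $(\frac32+\e)$-approximation for instances whose optimum collects a $(1-\delta)$-fraction of the total reward, where $\delta>0$ depends only on $\e$ (Theorem~\ref{thm:dense}).

Section~\ref{sec:hard} proves the lower bound (Theorem~\ref{thm:hard}). It holds even when all the reward can be collected. So the constant $\frac32$ above cannot be lowered noticeably without a matching improvement for metric \tsp, for which the best ratio is just below $\frac32$~\cite{KKO}. The hardness bound for orienteering rises to $\frac{117}{116}$.

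Section~\ref{sec:tree} carries the upper bound over to trees. The rooted budgeted-tree problem reduces to $k$-\mst{} at a loss of $\e$, and hence has a $(2+\e)$-approximation. In Section~\ref{sec:regret}, we reduce minimum-regret TSP-path to \tsp, which improves the ratio $2$ in~\cite{FS17} to $\frac32+\e$. We also derive consequences for min-excess paths, for the regret-bounded vehicle routing problem (\rvrp), and for disjoint shortest paths.

We do not improve the ratio $2+\e$ for general orienteering instances. Our results show that it suffices to beat $2$ for $k$-\tsp, or even to find a bicriteria algorithm with $ab<2$. The reductions are deterministic and run in polynomial time for fixed $\e$, but the exponent grows very quickly with $1/\e$.

\smallskip
Our starting point, as in~\cite{BBCM,CKP}, is to guess a constant number $m$ of pieces of the optimal path. We must then approximate their total {\em excess}, which is their length minus the distances between their ends. For one piece, a dynamic program (DP) can sweep the nodes by distance from the start of the piece~\cite{Blum}. Several pieces need not share a direction in which to sweep.

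We therefore map each node to its vector of distances from the $m$ starting points, and recursively cut boxes of $\R^m$ across their longest side. Each piece moves forward in its own coordinate, so its useful progress inside a box is at most the longest side. It follows that either the box has a cut crossed by few edges, or nearly all the length inside it is excess. A box has only $2m$ faces, so the number of edges leaving it stays bounded however deep the recursion goes (Lemma~\ref{lem:box}). A DP can guess these edges, and approximation is needed only where the length is excess. Repeating this step reduces the problem to finding a single walk.

\paragraph{Related work.}
The ratios $4$, $3$, and $2+\e$ for orienteering were obtained in~\cite{Blum}, \cite{BBCM}, and~\cite{CKP} respectively. These algorithms approximate the excess of one subpath, and pay for the error by discarding the reward on the other subpaths. Garg~\cite{Garg} gave $2$-approximations for $k$-\mst{} and $k$-\tsp. For budgeted trees, Paul et al.~\cite{Paul} obtain ratio $2$ in the unrooted case; the published ratios that we know for the rooted case are at least $3$ (see~\cite{Levin,CKP}). For \rvrp, a constant factor was first obtained in~\cite{FS14}, and was improved to $15$ in~\cite{FS17} and to $4$ by Zhao and Xiao~\cite{ZX}.

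The work closest to ours is the reduction from path \tsp{} to \tsp{} by Traub, Vygen, and Zenklusen~\cite{TVZ}, and its extension to prize-collecting problems by Li~\cite{Li}. Section~\ref{sec:boost} follows their scheme of repeatedly improving a ratio by guessing edges, and borrows from~\cite{Li} the step of splitting an instance along an uncrossed moat. Those reductions incur an error proportional to the total length. A hard budget calls for an error proportional to the excess, which can be exponentially smaller.

Distance vectors were used for the $k$ disjoint shortest paths problem by Lochet~\cite{Lochet} and by Bentert et al.~\cite{BNRZ}. The running time $n^{O(k\cdot k!)}$ of the latter is the best earlier bound known to us. Cutting a box across its longest side is familiar from fair-split trees~\cite{CK}. The recursive substitution in Section~\ref{sec:hard} is in the spirit of the graph products used for longest paths~\cite{KMR}.

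\section{Preliminaries and notation}
We are given a set $V$ of $n$ nodes and a rational metric $\{c_{uv}\}$, in which distinct nodes may be at distance $0$. Let $\diam(V)$ be the largest distance, and let $c(v,A)=\min_{u\in A}c_{uv}$. Walks may repeat nodes and edges, and edges are counted with multiplicity. Any walk can be shortcut to a path with the same nodes and ends (a tour, if the ends coincide). The rewards $\rho(v)\geq0$ in an orienteering instance are arbitrary rationals. Our subroutines use nonnegative integer {\em weights} $w(v)$, given in unary.

\paragraph{Systems of walks.}
Let $\tau=((s_1,t_1),\ldots,(s_m,t_m))$ be a list of pairs of {\em terminals}, and let $d(\tau)=\sum_jc_{s_jt_j}$. A {\em $\tau$-system} $P$ consists of an $s_j$-$t_j$ walk $P_j$ for every $j$. We write $c(P)$ for its total length, $V(P)$ for the set of nodes it visits, and $w(P)$ for $w(V(P))$. Its {\em excess} is
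\[
\ex(P)=c(P)-d(\tau).
\]
For $X\subseteq V$, let $P[X]$ be the system formed by the maximal subwalks of the $P_j$s that stay in $X$.

To treat several problems together, we fix $b\geq1$ and $\kappa\in[0,\infty]$. For a walk or system $P$ inside $X$, define
\[
\val_X(P)=w(P)/b-\kappa\cdot w\bigl(X\setminus V(P)\bigr),
\]
with $\infty\cdot0=0$, and let $\val=\val_V$. The main case is $\kappa=0$. We use only two properties. First, if $X$ is partitioned into $X_1,X_2$, then $\val_X(P)=\val_{X_1}(P[X_1])+\val_{X_2}(P[X_2])$. Second, removing unvisited nodes from $X$ does not decrease $\val_X(P)$.

\begin{defn}\label{def:oracle}
Let $a\geq 1$ be a constant. An {\em $(a,b,\kappa)$-oracle} is a polytime algorithm that, given $(V,c,w)$ and $B\geq0$, returns a walk $W$ with arbitrary ends such that $c(W)\leq aB+\diam(V)$, and $w(W)\geq\val(T)$ for every closed walk $T$ with $c(T)\leq B$.
\end{defn}

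\begin{lemma}\label{lem:oracles}
An $\alpha$-approximation algorithm yields (i) a $(1,\alpha,0)$-oracle, if it is for any of the four versions of orienteering; (ii) an $(\alpha,1,0)$-oracle, if it is for $k$-\tsp; (iii) an $(\alpha,1,\infty)$-oracle, if it is for \tsp.
\end{lemma}

\begin{proof}
For (i), run the algorithm with budget $B$ for all choices of the prescribed ends, and return the heaviest output. Any closed walk of length at most $B$ shortcuts to a feasible solution in one of these runs. A path of regret at most $B$ has length at most $B+\diam(V)$.

For (ii), replace each node $v$ by $w(v)$ co-located copies, try all roots and all $k$, and return the heaviest tour of length at most $\alpha B$. For (iii), compute a tour of the nodes of positive weight, and return it if its length is at most $\alpha B$. Otherwise $\val(T)=-\infty$ for every $T$ with $c(T)\leq B$, and we return a single node.
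\end{proof}

\begin{defn}
A {\em $\gamma$-length algorithm} takes $(V,c,w,\tau)$ and returns a list of $\tau$-systems with the following property: for every $\tau$-system $P$, the list contains some $Q$ with $w(Q)\geq\val(P)$ and $c(Q)\leq\gamma\cdot c(P)$. A {\em $\gamma$-excess algorithm} instead guarantees $w(Q)\geq\val(P)$ and $\ex(Q)\leq\gamma\cdot\ex(P)$. Both must run in polynomial time for every fixed number $m$ of pairs.
\end{defn}

Whenever we form a list, we retain only a shortest system of each weight. So lists have at most $w(V)+1$ members. The next two sections prove the following.

\begin{theorem}\label{thm:main}
An $(a,b,\kappa)$-oracle yields an $(a+\e)$-excess algorithm, for every fixed $\e>0$.
\end{theorem}

\section{From length to excess}\label{sec:box}
Given $\tau$, let $F(v)=(c_{s_1v},\ldots,c_{s_mv})\in\R^m$. A {\em box set} is a nonempty set of the form $\{v:F(v)\in H\}$, where $H$ is an axis-parallel box. There are at most $n^{2m}$ box sets. A {\em split} of a box set partitions it into two nonempty parts by a threshold on one coordinate of $F$; the parts are again box sets. A {\em decomposition} is a binary tree of box sets with root $V$, in which the children of each internal set form a split of it.

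\begin{lemma}\label{lem:box}
For every $\tau$-system $P$ and integer $M\geq2$, there is a decomposition such that:
\begin{enumerate}[(i),nosep]
\item for every set $X$ in it, at most $6Mm^2$ edges of $P$ have exactly one end in $X$;
\item $\sum_{\text{leaves }X}c(P[X])\leq\frac{M}{M-1}\cdot\ex(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw each edge $uv$ of $P$ as the segment from $F(u)$ to $F(v)$, and traverse it at constant speed in time $c_{uv}$. This turns $P_j$ into a curve $z_j:[0,c(P_j)]\to\R^m$. By the triangle inequality, every coordinate of $z_j$ is $1$-Lipschitz. Let $\mu(H)$ be the total time that the $m$ curves spend in $H\subseteq\R^m$. Thus $\mu(\R^m)=c(P)$.

We next measure the time spent on useful progress. Let $g_j$ be the $j$-th coordinate of $z_j$, and let $G_j(t)=\max_{t'\leq t}g_j(t')$. The function $G_j$ is nondecreasing and $1$-Lipschitz, and it rises from $0$ to at least $c_{s_jt_j}$. Its derivative is $0$ wherever $g_j<G_j$. Define
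\[
\nu(H)=\sum_{j=1}^m\int \mathbf 1[z_j(t)\in H]\,G_j'(t)\,dt .
\]
Then $\mu-\nu$ is a nonnegative measure of total mass at most $c(P)-d(\tau)=\ex(P)$. Suppose $H$ is a box with longest side $L$. The $j$-th integrand is nonzero only when $G_j(t)=g_j(t)$ lies in the $j$-th side of $H$, so the $j$-th integral is at most $L$. Hence
\begin{equation}\label{eq:nu}
\nu(H)\leq mL .
\end{equation}

Start with a closed box containing $F(V)$ in its interior. We process a closed box $H$ with longest side $L$ as follows. Call $H$ {\em trivial} if it contains at most one distinct point of $F(V)$, and {\em heavy} if $\mu(H)\geq MmL$. In these two cases we stop.

Otherwise, let $i$ be the direction of a longest side. Let $N(\theta)$ be the number of drawn segments that meet $H\cap\{x:x_i=\theta\}$. Since the $i$-th coordinate of every curve is $1$-Lipschitz, $\int N(\theta)\,d\theta\leq\mu(H)<MmL$. So the middle third of this side contains a value $\theta$ with $N(\theta)\leq3Mm$ that is not the $i$-th coordinate of any point of $F(V)$. We cut $H$ at $\theta$ and process both parts.

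Each cut shrinks a longest side to at most $\frac23$ of its length, so every branch of the recursion ends. No point of $F(V)$ lies on a cutting hyperplane, and therefore these hyperplanes have $\mu$-measure $0$. Taking the node sets of the boxes, and ignoring cuts that leave one part without nodes, gives a decomposition.

For (i), let $X$ be the node set of a box $H$. The segment of an edge with exactly one end in $X$ meets one of the $2m$ faces of $H$. No segment meets the boundary of the initial box. Every other face is contained in a cut of an ancestor of $H$, and is therefore met by at most $3Mm$ segments.

For (ii), let $X$ be the node set of a box $H$ at which we stopped. The segments of the edges of $P[X]$ lie in $H$. If $H$ is heavy, then \eqref{eq:nu} gives $\nu(H)\leq\mu(H)/M$, and so
\[
c(P[X])\leq\mu(H)\leq\tfrac{M}{M-1}(\mu-\nu)(H).
\]
If $H$ is trivial, then the curves are stationary while traversing the edges of $P[X]$. These edges contribute nothing to $\nu$, so $c(P[X])\leq(\mu-\nu)(H)$. Summing over the final boxes proves (ii).
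\end{proof}

\begin{lemma}\label{lem:dp}
For all constants $\gamma\geq1$ and $\eta>0$, a $\gamma$-length algorithm yields a $(\gamma+\eta)$-excess algorithm.
\end{lemma}

\begin{proof}
Let $M=1+\lceil\gamma/\eta\rceil$ and $K=m+6Mm^2$. A {\em state} is a box set $X$ together with a list $\sigma$ of at most $K$ pairs of nodes of $X$. For each state we compute a list $\mathcal L(X,\sigma)$ of $\sigma$-systems inside $X$, in increasing order of $|X|$. If $\sigma$ is empty, the list contains just the empty system.

Let $X_1,X_2$ be a split of $X$, and let $(X_1,\sigma_1)$, $(X_2,\sigma_2)$ be states. A {\em recipe} for $\sigma$ distributes the pairs of $\sigma_1$ and $\sigma_2$ into sequences, one for each $(s,t)\in\sigma$, whose first pair starts at $s$ and whose last pair ends at $t$. A recipe turns a $\sigma_1$-system in $X_1$ and a $\sigma_2$-system in $X_2$ into a $\sigma$-system, by joining consecutive walks of each sequence with an edge. The weights add, because $X_1\cap X_2=\emptyset$.

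\medskip\hrule\smallskip
\begin{enumerate}[label=A\arabic*.,itemsep=0.3ex]
\item Add to $\mathcal L(X,\sigma)$ the output of the $\gamma$-length algorithm on $(X,c,w,\sigma)$.
\item For every split $X_1,X_2$ of $X$, all $\sigma_1,\sigma_2$, and every recipe, add to $\mathcal L(X,\sigma)$ the systems obtained from each member of $\mathcal L(X_1,\sigma_1)$ and each member of $\mathcal L(X_2,\sigma_2)$.
\end{enumerate}
\hrule\medskip

We return $\mathcal L(V,\tau)$. For fixed $m$, there are polynomially many states and splits, and a constant number of recipes for each choice of $\sigma,\sigma_1,\sigma_2$. So the running time is polynomial.

Fix a $\tau$-system $P$ and the decomposition given by Lemma~\ref{lem:box}. For a set $X$ in it, let $\sigma_X$ list the pairs of ends of the walks of $P[X]$. Each such walk either starts some $P_j$ or follows an edge entering $X$, so $|\sigma_X|\leq K$. We claim that $\mathcal L(X,\sigma_X)$ contains a system $Q$ with
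\[
w(Q)\geq\val_X(P[X]),\qquad c(Q)\leq c(P[X])+(\gamma-1)\sum_{\text{leaves }Y\subseteq X}c(P[Y]).
\]
For a leaf, this is ensured by A1. For a set with children $X_1,X_2$, the system $P[X]$ arises from $P[X_1]$ and $P[X_2]$ by some recipe. Step A2 applies this recipe to the systems given by induction, and pays exactly the length of the edges of $P$ between $X_1$ and $X_2$. This proves the claim. At the root, we obtain
\[
\ex(Q)\leq\ex(P)+(\gamma-1)\tfrac{M}{M-1}\ex(P)\leq(\gamma+\eta)\ex(P).\qedhere
\]
\end{proof}

\section{From one walk to many}\label{sec:boost}
We now build a length algorithm from an oracle. If the terminals are close together compared to $c(P)$, one call to the oracle suffices. Otherwise, we either split the instance, or find a subdivision of $P$ whose excess is noticeably smaller than its length.

Let $I$ be the set of terminals, and let $\mst(I)$ be the cost of a minimum spanning tree on $I$. For $\lambda\geq0$, join two terminals if their distance is at most $2\lambda$, and call the resulting components the {\em clusters at radius $\lambda$}. Let $\mathcal A$ consist of all sets $A\neq I$ that are clusters at some radius. It is a laminar family with at most $4m-2$ members. Each $A\in\mathcal A$ is a cluster for $\lambda$ in an interval $[p_A,q_A)$, and the terminals outside $A$ are at distance at least $2q_A$ from $A$. By Kruskal's algorithm,
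\begin{equation}\label{eq:mst}
\sum_{A\in\mathcal A}(q_A-p_A)\geq\mst(I)/2 .
\end{equation}
Define
\[
g_A(v)=\min\bigl\{q_A,\max\{p_A,c(v,A)\}\bigr\},\qquad U_A=\{v:c(v,A)\leq(p_A+q_A)/2\}.
\]
The following is the usual moat-packing inequality (cf.~\cite{GW}).

\begin{lemma}\label{lem:moat}
$\sum_{A\in\mathcal A}|g_A(u)-g_A(v)|\leq c_{uv}$ for all $u,v\in V$.
\end{lemma}

\begin{proof}
The sum is the integral over $\lambda$ of the number of clusters $A\neq I$ at radius $\lambda$ whose $\lambda$-neighborhood contains exactly one of $u,v$. For each $\lambda$, these neighborhoods are disjoint. Let $x=c(u,I)$ and $y=c(v,I)$, where $x\leq y$, and let $z=(x+y+c_{uv})/2\geq y$. The number is $0$ for $\lambda<x$, at most $1$ for $x\leq\lambda<y$, and at most $2$ for $y\leq\lambda<z$. It is $0$ for $\lambda\geq z$, since then the terminals nearest to $u$ and $v$ lie in one cluster. So the sum is at most $(y-x)+2(z-y)=c_{uv}$.
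\end{proof}

A {\em subdivision} of $\tau$ replaces each pair $(s_j,t_j)$ by a chain of pairs $(s_j,v_1),(v_1,v_2),\ldots,(v_\ell,t_j)$. Concatenating walks turns a system for a subdivision into a $\tau$-system.

\begin{lemma}\label{lem:subdivide}
Let $P$ be a $\tau$-system such that, for every $A\in\mathcal A$, some edge of $P$ has exactly one end in $U_A$. Let $r_P=\max_{v\in V(P)}c(v,I)$. Then $P$ can be cut into a $\tau'$-system, for a subdivision $\tau'$ with at most $5m$ pairs, such that $D=d(\tau')$ satisfies
\[
\max\bigl\{d(\tau),\ r_P,\ \mst(I)/4\bigr\}\leq D\leq c(P).
\]
\end{lemma}

\begin{proof}
For each $A\in\mathcal A$, some walk $P_j$ has nodes on both sides of $U_A$. Mark a node $v$ on $P_j$ that is on the side opposite to $s_j$. We have $g_A(s_j)=p_A$ if $s_j\in A$, and $g_A(s_j)=q_A$ otherwise. In both cases $|g_A(v)-g_A(s_j)|\geq(q_A-p_A)/2$. Also mark a node of $P$ at distance $r_P$ from $I$. Cut the walks at the marks to obtain $\tau'$.

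The triangle inequality gives $d(\tau)\leq D\leq c(P)$ and $r_P\leq D$. By Lemma~\ref{lem:moat} and~\eqref{eq:mst},
\[
D\geq\sum_{A\in\mathcal A}\ \sum_{(u,v)\in\tau'}|g_A(u)-g_A(v)|\geq\sum_{A\in\mathcal A}(q_A-p_A)/2\geq\mst(I)/4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:boost}
An $(a,b,\kappa)$-oracle yields an $(a+\e)$-length algorithm, for every fixed $\e\in(0,1]$.
\end{lemma}

\begin{proof}
Let $\delta=\e/(70a)$ and $\eta=\e\delta/2$. Suppose that we have a $\gamma$-length algorithm with $\gamma\geq a+\e$. We show that the following is a $\gamma'$-length algorithm, where $\gamma'=\max\{a+\e,\gamma-\eta\}$. It returns the union of three lists.

\medskip\hrule\smallskip
\begin{enumerate}[label=B\arabic*.,itemsep=0.3ex]
\item For every $A\in\mathcal A$ such that $U_A$ separates no pair of $\tau$, recurse on $U_A$ and on $V\setminus U_A$, each with its own pairs. Combine each output of the first call with each output of the second.
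\item For every $r\in\{c(v,I):v\in V\}$, call the oracle on $V_r=\{v:c(v,I)\leq r\}$. Use as budgets $0$ and a geometric sequence of ratio $1+\eta$ that runs from the smallest positive distance to at least $n\cdot\diam(V)$. For each returned walk $W$, form the system that goes from $s_1$ along $W$ to $t_1$, and uses the edge $s_jt_j$ for all $j>1$.
\item For every subdivision $\tau'$ of $\tau$ with at most $5m$ pairs, run the $(\gamma+\eta)$-excess algorithm of Lemma~\ref{lem:dp} on $\tau'$, and concatenate the walks of each output.
\end{enumerate}
\hrule\medskip

Both calls in B1 have fewer than $m$ pairs, since $U_A\cap I=A$ is a nonempty proper subset of $I$. So the running time is polynomial for fixed $m$. We prove the guarantee by induction on $m$.

Let $P$ be a $\tau$-system. If no edge of $P$ leaves some $U_A$, then B1 succeeds, by induction and the additivity of $\val$. Otherwise, take $\tau'$ and $D$ from Lemma~\ref{lem:subdivide}.

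Consider B2 with $r=r_P$. We have $\diam(V_r)\leq2r+\mst(I)\leq6D$. Add to $P$ a minimum spanning tree of $I$. The result is connected, and all its odd-degree nodes lie in $I$, so adding a suitable subset of a second copy of the tree makes it Eulerian. Shortcutting gives a tour $T$ on $V(P)$ with $c(T)\leq c(P)+8D$. One of the budgets lies between $c(T)$ and $(1+\eta)c(T)$. For this budget, $w(W)\geq\val_{V_r}(T)\geq\val(P)$, and the resulting system has length at most
\begin{equation}\label{eq:direct}
a(1+\eta)\bigl(c(P)+8D\bigr)+3\diam(V_r)+d(\tau)\leq a(1+\eta)\,c(P)+35aD .
\end{equation}
If $D\leq\delta\cdot c(P)$, this is at most $(a+\e)c(P)$.

Suppose that $D>\delta\cdot c(P)$. As a $\tau'$-system, $P$ has excess $c(P)-D$. So B3 finds a system of weight at least $\val(P)$ and length at most
\[
D+(\gamma+\eta)\bigl(c(P)-D\bigr)\leq(\gamma+\eta-\e\delta)\,c(P)=(\gamma-\eta)\,c(P),
\]
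where we used $\gamma-1\geq\e$. This establishes the guarantee.

Finally, \eqref{eq:direct} and $D\leq c(P)$ show that B1 and B2 alone form a $37a$-length algorithm. Starting from it, we reach $a+\e$ after at most $37a/\eta$ rounds. The number of rounds is constant, so the number of pairs in every call is bounded by a function of $m$, $a$, and $\e$.
\end{proof}

Theorem~\ref{thm:main} follows by applying Lemma~\ref{lem:boost} and then Lemma~\ref{lem:dp}, each with error $\e/2$.

\section{Orienteering}\label{sec:orient}
All four versions reduce to \ptp-orienteering without loss, by enumerating the ends of the optimal path. (A regret bound $R$ for $r$-$t$ paths is the length bound $c_{rt}+R$.) So consider a \ptp{} instance with ends $s,t$, budget $B$, and an optimal path $P^*$ of reward $\OPT$.

Delete all nodes $v$ with $c_{sv}+c_{vt}>B$. The largest remaining reward $\rho_{\max}$ is then at most $\OPT$, and we may assume that it is positive. Let $u=\e^2\rho_{\max}/n$ and $w(v)=\lfloor\rho(v)/u\rfloor$. These weights are polynomially bounded, and
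\begin{equation}\label{eq:round}
u\cdot w(v)\leq\rho(v)\quad\text{for all }v,\qquad u\cdot w(P^*)\geq(1-\e^2)\OPT .
\end{equation}

\begin{lemma}\label{lem:drop}
Fix an integer $N\geq1$. Given a $\gamma$-excess algorithm, we can find in polynomial time an $s$-$t$ path of length at most $B$ and weight at least $\val(P)$, for some system $P$ with $w(P)\geq\bigl(\frac1\gamma-\frac1N\bigr)w(P^*)$.
\end{lemma}

\begin{proof}
Cut $P^*$ into $N$ consecutive pieces, some possibly trivial, so that the interior nodes of each piece have total weight at most $w(P^*)/N$. To do so, place the $i$-th cut at the first node where the accumulated weight reaches $i\cdot w(P^*)/N$. Let $\tau$ list the ends of the pieces, and let $E=c(P^*)-d(\tau)$ be their total excess.

Sort the pieces in decreasing order of the ratio of interior weight to excess, with pieces of zero excess first. Keep the longest prefix whose total excess is at most $E/\gamma$, and replace every other piece by the edge between its ends. Call the resulting $\tau$-system $P$. The kept pieces, together with the next piece if there is one, have at least a $\frac1\gamma$-fraction of the interior weight. All ends of pieces are still visited. So $w(P)\geq(\frac1\gamma-\frac1N)w(P^*)$.

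On input $\tau$, the excess algorithm lists a system $Q$ with $w(Q)\geq\val(P)$ and $\ex(Q)\leq E$. Concatenating its walks gives an $s$-$t$ walk of length at most $d(\tau)+E=c(P^*)\leq B$. We try all $n^{N-1}$ choices of $\tau$, and shortcut the heaviest walk of length at most $B$ that we find.
\end{proof}

\begin{theorem}\label{thm:orient}
An $(a,b,0)$-oracle yields an $(ab+\e)$-approximation for rooted, unrooted, \ptp, and regret orienteering, for every fixed $\e>0$. In particular, an $\alpha$-approximation for $k$-\tsp, or for any one of these four problems, yields an $(\alpha+\e)$-approximation for all four.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main}, and then Lemma~\ref{lem:drop} with $\gamma=a+\e$ and $N=\lceil1/\e\rceil$. By~\eqref{eq:round}, the reward obtained is at least $\frac1b\bigl(\frac1{a+\e}-\e\bigr)(1-\e^2)\OPT$. Rescaling $\e$ gives the first statement. The second follows from Lemma~\ref{lem:oracles}.
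\end{proof}

\paragraph{When almost all reward can be collected.}
Here we can construct a good oracle by the threshold rounding of Bienstock et al.~\cite{BGSW}. We use the following fact, which combines Wolsey's analysis of Christofides' algorithm~\cite{Wolsey} with the parsimonious property~\cite{GB}. Let $S\subseteq V$, and let $x\geq0$ be an edge vector with $x(\delta(U))\geq2$ for every $U$ that separates two nodes of $S$. Then Christofides' algorithm finds a tour on $S$ of length at most $\frac32\sum_ec_ex_e$.

\begin{lemma}\label{lem:dense}
For every $\e\in(0,1)$, there is a $\bigl(1,\frac{3}{2(1-\e)},\frac1\e\bigr)$-oracle.
\end{lemma}

\begin{proof}
For each $r\in V$, solve the following LP by the ellipsoid method.
\begin{alignat*}{2}
\max\quad \sum_vw(v)y_v\qquad\text{s.t.}\qquad x(\delta(U))&\geq2y_v&\qquad&\forall\, U\subseteq V\setminus\{r\},\ v\in U\\
\sum_ec_ex_e&\leq B,&&y_r=1,\quad x\geq0,\quad 0\leq y\leq1 .
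\end{alignat*}
Let $S=\{v:y_v\geq1-\e\}$. The fact above, applied to $x/(1-\e)$, gives a tour on $S$ of length at most $bB$, where $b=\frac{3}{2(1-\e)}$. If its length is at most $B$, we take the whole tour. Otherwise, a uniformly random arc of length $B$ contains each node of $S$ with probability at least $1/b$, and we take the heaviest subpath of length at most $B$. We return the heaviest walk over all $r$.

Let $T$ be a closed walk with $c(T)\leq B$, and let $r\in V(T)$. Then $T$ gives a feasible LP solution, so $\sum_vw(v)(1-y_v)\leq w(V\setminus V(T))$. Hence $w(S)\geq w(V)-\frac1\e w(V\setminus V(T))$. The returned walk has weight at least $w(S)/b\geq\val(T)$.
\end{proof}

\begin{theorem}\label{thm:dense}
For every $\e>0$ there is a $\delta>0$ such that all four versions of orienteering have a polytime $(\frac32+\e)$-approximation on instances with $\OPT\geq(1-\delta)\rho(V)$.
\end{theorem}

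\begin{proof}
Let $\e$ be small and $\delta=\e^2$. By~\eqref{eq:round}, $w(P^*)\geq(1-2\e^2)w(V)$. Lemma~\ref{lem:dense} and Theorem~\ref{thm:main} give a $(1+\e^2)$-excess algorithm with $b=\frac3{2(1-\e)}$ and $\kappa=\frac1\e$. Apply Lemma~\ref{lem:drop} with $N=\lceil1/\e^2\rceil$. Then $w(P)\geq(1-4\e^2)w(V)$, so we obtain weight at least
\[
\val(P)\geq\Bigl(\tfrac23(1-\e)(1-4\e^2)-4\e\Bigr)w(V).
\]
By~\eqref{eq:round}, the reward is at least $(\frac23-O(\e))\OPT$. Rescale $\e$.
\end{proof}

\section{Orienteering is as hard as TSP}\label{sec:hard}
An orienteering algorithm may skip a constant fraction of the reward, so one call on a \tsp{} instance need not give a useful tour. We therefore nest scaled copies of the instance to depth $h$. Skipping a node now forfeits everything nested below it. A walk that collects a constant fraction of the reward can skip very little at a typical depth.

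\begin{theorem}\label{thm:hard}
An $(a,b,0)$-oracle yields an $(ab+\e)$-approximation for metric \tsp, for every fixed $\e>0$. The oracle needs to be correct only on instances in which a closed walk of length at most $B$ collects all the weight.
\end{theorem}

\begin{proof}
Let $(V,c)$ be a \tsp{} instance with optimal value $C>0$. Root a minimum spanning tree at a node $r$, and let $\phi_v$ be the length of the edge from $v\neq r$ to its parent. Let $\Phi=\sum_{v\neq r}\phi_v$, so that $\Phi\leq C\leq2\Phi$. For $v\neq r$, define
\[
p_v=\lfloor n\phi_v/\Phi\rfloor+1,\qquad p=\sum_{v\neq r}p_v<2n,\qquad \omega_v=p_v/p .
\]
Then $\sum_v\omega_v=1$ and $\phi_v\leq2\omega_vC$.

Let $T$ be a closed walk through $r$, and let $\omega(T)$ be the sum of $\omega_v$ over its nodes $v\neq r$. Add two copies of the parent edge of every node missed by $T$. The result is connected and Eulerian, and can be shortcut to a tour on $V$. We call this tour the {\em completion} of $T$. Its length is at most
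\begin{equation}\label{eq:complete}
c(T)+4C\bigl(1-\omega(T)\bigr).
\end{equation}

{\em Construction.} Fix an integer $h$. A copy of scale $x$ is a complete graph on a copy of $V$, with edge lengths $x\cdot c$; its root is the copy of $r$. At depth $0$, take $h$ copies of scale $1$ and identify their roots into one node $r_0$. For each copy of scale $x$ at depth $\ell<h-1$, and each of its non-root nodes $v$, attach a copy of scale $x\omega_v$ at depth $\ell+1$ by identifying its root with $v$. A non-root node $v$ in a copy of scale $x$ at depth $h-1$ receives reward $x\omega_v$. All other nodes have reward $0$.

We use the shortest-path metric of this graph. It has at most $hn^h$ nodes, and multiplying the rewards by $p^h$ makes them polynomially bounded integers. The scales at each depth sum to $h$, and the total reward is $h$. Taking an optimal tour in every copy gives a closed walk of length $h^2C$ that collects all the reward. Distances in $(V,c)$ are at most $C/2$, so every node is within distance $hC/2$ of $r_0$.

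{\em Algorithm.} By trying $O(1/\e)$ values between $\Phi$ and $2(1+\e)\Phi$, we may assume that we know $C'\in[C,(1+\e)C]$. Call the oracle with $B=h^2C'$. Join both ends of the returned walk to $r_0$, and expand its edges into shortest paths in the graph. We obtain a closed walk $W$ through $r_0$ with reward at least $h/b$ and
\begin{equation}\label{eq:upper}
c(W)\leq ah^2C'+2hC .
\end{equation}
Say that a copy is {\em reached} if $W$ visits its root. Copies meet only in cut nodes. So the edges of $W$ within a reached copy $H$ form a closed walk through its root, which may be trivial. Let $T_H$ be the corresponding closed walk in $(V,c)$. We return the shortest completion of any $T_H$, and denote its length by $\Lambda$.

{\em Analysis.} Let $x_H$ be the scale of $H$. For $\ell<h$, let $m_\ell$ be the total scale of the reached copies at depth $\ell$, and let $m_h$ be the reward of $W$. If $W$ visits a node of a copy, then that copy is reached. Therefore
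\[
m_{\ell+1}=\sum_{H\text{ reached, at depth }\ell}x_H\,\omega(T_H),\qquad\text{and so}\qquad h=m_0\geq m_1\geq\cdots\geq m_h\geq h/b .
\]
By~\eqref{eq:complete}, $c(T_H)\geq\Lambda-4C(1-\omega(T_H))$ for every reached $H$. Summing with weights $x_H$ gives
\[
c(W)\geq\sum_{\ell=0}^{h-1}\Bigl(\Lambda m_\ell-4C(m_\ell-m_{\ell+1})\Bigr)\geq\Lambda h^2/b-4hC .
\]
Combining this with~\eqref{eq:upper}, we get $\Lambda\leq\bigl(ab(1+\e)+6b/h\bigr)C$. Take $h=\lceil1/\e\rceil$ and rescale $\e$.
\end{proof}

It is NP-hard to approximate metric \tsp{} within any factor below $\frac{117}{116}$~\cite{CC}. Lemma~\ref{lem:oracles} and Theorems~\ref{thm:orient} and~\ref{thm:hard} thus give the following.

\begin{corollary}
Rooted, unrooted, \ptp, and regret orienteering have the same threshold $\alpha_{\mathrm{orient}}$. It equals the infimum of $ab$ over all $(a,b,0)$-oracles, and satisfies $\alpha_{\tsp}\leq\alpha_{\mathrm{orient}}\leq\alpha_{k\text{-}\tsp}$. Each version is NP-hard to approximate within any factor below $\frac{117}{116}$, even when all the reward can be collected.
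\end{corollary}

\section{Budgeted trees}\label{sec:tree}
In the {\em rooted budgeted-tree} problem, we seek a tree of cost at most $B$ that contains a given root and has maximum reward. In $k$-\mst, we seek a cheapest tree spanning at least $k$ nodes.

\begin{theorem}
An $\alpha$-approximation for $k$-\mst{} yields an $(\alpha+\e)$-approximation for the rooted budgeted-tree problem, for every fixed $\e>0$. Hence, by~\cite{Garg}, this problem has a $(2+\e)$-approximation.
\end{theorem}

\begin{proof}
We repeat the proof of Theorem~\ref{thm:orient} with $a=\alpha$, $b=1$, and $\kappa=0$, and describe the changes. As in Lemma~\ref{lem:oracles}(ii), we have an oracle that returns a tree of cost at most $\alpha B$ that is at least as heavy as every tree of cost at most $B$.

Now $\tau=(I_1,\ldots,I_m)$ is a list of nonempty terminal sets of bounded total size, and a $\tau$-system consists of trees $P_j\supseteq I_j$. Length algorithms must handle all such lists. Excess, and excess algorithms, are defined only for lists of pairs.

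We pass from sets to pairs as follows. Given a tree and a nonempty set $Z$ of its nodes, take the minimal subtree spanning $Z$, and cut it at the nodes of $Z$ and at its branch nodes. This gives at most $2|Z|$ paths (one trivial path if $|Z|=1$). Attach each remaining branch of the tree to a path containing the node from which it hangs. We obtain edge-disjoint subtrees, each with a pair of terminals, namely the ends of its path. These pairs, viewed as edges, form a tree containing $Z$. We call this {\em cutting the tree at $Z$}.

\smallskip
{\em Lemma~\ref{lem:box}.} Define $\mu$ using all edges of $P$, and define $\nu$ using the $s_j$-$t_j$ path in each $P_j$. The proof is otherwise unchanged.

\smallskip
{\em Lemma~\ref{lem:dp}.} Let $P[X]$ consist of the components of the subgraphs that $X$ induces in the trees $P_j$. The terminal set of a component consists of its nodes that are terminals of $P_j$ or ends of edges of $P_j$ leaving $X$. These sets are nonempty and have total size at most $2m+6Mm^2$, and we use this bound to define states.

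A recipe assigns each set of $\sigma_1$ and $\sigma_2$ to a set of $\sigma$. For each set of $\sigma$, the assigned sets must cover it, and the recipe specifies edges between their terminals that connect these sets. Applying a recipe gives connected graphs, of which we take spanning trees. There are constantly many recipes, and one of them produces $P[X]$ from $P[X_1]$ and $P[X_2]$. So the same induction applies.

\smallskip
{\em Lemmas~\ref{lem:subdivide} and~\ref{lem:boost}.} Let $I=\bigcup_jI_j$. Step B1 applies when $U_A$ separates no $I_j$. If a tree $P_j$ crosses $U_A$, we mark a node of $P_j$ on the side opposite to some terminal in $I_j$. We also mark a node of $P$ farthest from $I$, and obtain $\tau'$ by cutting each tree at its terminals and marks. The pairs of $\tau'$ connect each mark to the terminals of its tree. So, as before, $\max\{r_P,\mst(I)/4\}\leq D\leq c(P)$. They also form a Steiner tree for each $I_j$, so $\sum_j\mst(I_j)\leq2D$.

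Step B3 enumerates all lists of pairs of the required bounded size that consist, for each $j$, of the edges of a tree containing $I_j$. Step B2 takes a minimum spanning tree on each $I_j$, and joins the oracle's tree to $I_1$ by one edge. The nodes of $P$ are spanned by a tree of cost at most $c(P)+4D$. So B2 has cost at most $a(1+\eta)(c(P)+4D)+6D+2D$, which is within the bound~\eqref{eq:direct}. The rest of the argument is unchanged, and gives an $(\alpha+\e)$-excess algorithm.

\smallskip
{\em Lemma~\ref{lem:drop}.} Delete the nodes farther than $B$ from the root, and round the rewards as in~\eqref{eq:round}. By adding co-located copies of weight $0$, we may assume that an optimal tree $T^*$ has maximum degree at most $3$.

Process $T^*$ bottom-up. Put a node into $Z$ if the weight of its subtree, excluding nodes already in $Z$ and their descendants, exceeds $w(T^*)/N$. Also put the root into $Z$. Then $|Z|\leq N+1$, and every component of $T^*-Z$ weighs at most $w(T^*)/N$. Cut $T^*$ at $Z$. By the degree bound, the non-terminal nodes of each piece lie in at most five of these components.

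As in Lemma~\ref{lem:drop}, keep pieces with at most a $\frac1\gamma$-fraction of the excess, and replace the others by edges. This retains weight at least $(\frac1\gamma-\frac5N)w(T^*)$. On the correct list of pairs, the $\gamma$-excess algorithm gives trees whose union is connected, contains the root, has at least this weight, and costs at most $c(T^*)\leq B$. We enumerate the lists, and take $\gamma=\alpha+\e$ and $N=\lceil1/\e\rceil$.
\end{proof}

\section{Minimum-regret paths and disjoint shortest paths}\label{sec:regret}
The {\em min-excess path} problem asks for an $s$-$t$ path of minimum excess that visits at least $k$ nodes. The case $k=n$ is {\em minimum-regret TSP-path}. In \rvrp, we must cover all nodes by as few $r$-rooted paths as possible, each having regret at most $R$. We use the following result of~\cite{FS14}: given $k$ rooted paths with total regret at most $\beta R$, one can efficiently find at most $k+\beta$ rooted paths, each of regret at most $R$, that cover the same nodes.

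\begin{theorem}
Fix $\e>0$.
\begin{enumerate}[(i),nosep]
\item An $\alpha$-approximation for $k$-\tsp{} yields an $(\alpha+\e)$-approximation for min-excess path.
\item An $\alpha$-approximation for \tsp{} yields an $(\alpha+\e)$-approximation for minimum-regret TSP-path. In particular, this problem has a $(\frac32+\e)$-approximation.
\item For every fixed $k$, if an \rvrp{} instance has a solution with $k$ paths, then we can find one with at most $\frac52k$ paths in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
Use unit weights. Parts (i) and (ii) follow from Theorem~\ref{thm:main} with $m=1$, using the oracles of Lemma~\ref{lem:oracles}(ii) and (iii) respectively.

For (iii), enumerate the ends $t_1,\ldots,t_k$ of the $k$ paths, and let $\tau=((r,t_1),\ldots,(r,t_k))$. The excess of a $\tau$-system is its total regret. Apply Theorem~\ref{thm:main} to the $(\frac32,1,\infty)$-oracle given by Christofides' algorithm, with an error $\e<\frac1{2k}$. We get $k$ rooted paths that cover $V$ and have total regret at most $(\frac32+\e)kR$. They can be split into at most $\lfloor\frac52k+\e k\rfloor\leq\frac52k$ feasible paths.
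\end{proof}

When the excess is $0$, Lemma~\ref{lem:box} leaves nothing to approximate. In the {\em $k$ disjoint shortest paths} problem, we are given an undirected graph with positive edge lengths $\ell$ and pairs $(s_1,t_1),\ldots,(s_k,t_k)$. We seek node-disjoint paths $P_1,\ldots,P_k$ such that $P_j$ is a shortest $s_j$-$t_j$ path.

\begin{theorem}
The $k$ disjoint shortest paths problem in undirected $n$-node graphs can be solved in time $n^{O(k^2)}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
We may assume that the graph is connected and $k\leq n$. Define $F=(F_1,\ldots,F_k)$ from the shortest-path metric. Call a directed edge $(u,v)$ of the graph {\em $j$-tight} if $F_j(v)=F_j(u)+\ell_{uv}$. An $s_j$-$t_j$ path is shortest if and only if all its edges are $j$-tight.

We run a Boolean version of the DP in Lemma~\ref{lem:dp}. A state is a box set $X$ and a list of at most $K=k+12k^2$ pairs in $X$, each labeled by an index $j\leq k$. We accept a state if its pairs have the form $(v,v)$ for distinct nodes $v$. We also accept it if it arises by a recipe from accepted states on the two parts of a split. Here, the sequence for a pair labeled $j$ may contain only pairs labeled $j$, and its joining edges must be $j$-tight edges of the graph.

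By induction, every accepted state comes with node-disjoint paths inside $X$ that connect its pairs, where a path labeled $j$ uses only $j$-tight edges. So if the state for $V$ and the input pairs is accepted, we have a solution.

Conversely, a solution $P$ has excess $0$. Apply Lemma~\ref{lem:box} with $M=2$. For every set $X$ of the decomposition, $P[X]$ has at most $K$ paths. At a leaf, $c(P[X])=0$, so these paths are distinct single nodes. By induction, the states describing $P[X]$ are all accepted, including the one at the root. The numbers of states, splits, and recipes are all $n^{O(k^2)}$.
\end{proof}

\end{document}
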